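\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Hd}{H_{\mathrm d}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\rank}{\operatorname{rank}}

\title{\sc Ground states of the Nelson model with a singular perturbation and without infrared regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
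\begin{document}
\maketitle

\begin{abstract}
We study the Nelson Hamiltonian with interaction $P(\phi)$, where $P$ is a polynomial of any degree that is bounded from below. Let $E(h)$ be the lowest energy for the interaction $P(\phi+h)$. For massless bosons in three dimensions, at arbitrary coupling and with no infrared regularization, we prove that if $E$ is differentiable at $0$, then a ground state exists if and only if $E'(0)=0$. For even single-well polynomials, such as $\phi^4$, a ground state always exists. Under the standard infrared regularity condition it exists for every $P$, and this condition is optimal.
\end{abstract}

\section{Introduction}
In the Nelson model \cite{N}, a particle with Hamiltonian $K=-\Delta+V$ is coupled linearly to a scalar Bose field with energy $\Hf=d\Gamma(\omega)$. This paper deals with the nonlinear coupling
\begin{equation}
H=K+\Hf+P(\phi(\rho)),
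\end{equation}
where $P$ is a real polynomial of degree $2p\ge2$ with positive leading coefficient. The main example is
\begin{equation}\label{ex}
d=3,\qquad \omega(k)=|k|,\qquad \rho(x,k)=\hat\chi(k)|k|^{-\nu}e^{-ikx},\qquad \nu<1,
\end{equation}
with a real Schwartz function $\chi$ such that $\hat\chi(0)\neq0$. The physical value is $\nu=1/2$.

Hidaka \cite{Hi} proved that $H$ has a ground state if $P$ is quartic, $K$ has a compact resolvent, and $\omega^{-5/4}\sup_x|\rho(x,\cdot)|\in L^2$. In \eqref{ex} this means $\nu<1/4$. The standard infrared regularity condition
\begin{equation}\label{IR}
\omega^{-1}\sup_x|\rho(x,\cdot)|\in L^2
\end{equation}
means $\nu<1/2$, so it also excludes the physical model.

Let $E(h)$ be the bottom of the spectrum when $P$ is replaced by $P(\cdot+h)$. Formally, $E'(0)$ is the expectation of $P'(\phi)$, which is the charge of the particle as seen by soft bosons. Our results are the following. They hold for all coupling constants, and the compactness of the resolvent of $K$ is relaxed to a binding condition.
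\begin{itemize}
\item[(1)] $H$ is self-adjoint on its natural domain, whatever the degree of $P$.
\item[(2)] For $\nu<1/2$, $H$ has a ground state for every $P$. This fails for each $\nu\ge1/2$, in every degree.
\item[(3)] If $P$ is even and nondecreasing on $[0,\infty)$, then $H$ has a ground state in the whole range $\nu<1$.
\item[(4)] Let $\nu=1/2$, let $P$ be arbitrary, and let $E$ be differentiable at $0$. Then \emph{$H$ has a ground state if and only if $E'(0)=0$.}
\end{itemize}
The principal result is (4). For even $P$ it says that the physical model has a ground state unless the symmetry $\phi\mapsto-\phi$ is spontaneously broken, in the sense that $E$ has a corner at $0$.

Two cases remain open. The function $E$ has at most countably many corners. At a corner we prove absence of ground states if both one-sided derivatives are positive or both are negative, but we do not decide the other corners. For $1/2<\nu<1$ and general $P$, our sufficient condition $E(h)\ge E(0)-Ch^2$ is stronger than $E'(0)=0$.

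\medskip
({\bf Related models}) The following results are closest to ours.

{\bf [Nelson model]} For linear coupling and under \eqref{IR}, ground states were constructed by Bach, Fr\"ohlich and Sigal \cite{BFS} at weak coupling, and by Spohn \cite{Sp} and G\'erard \cite{Ge} at any coupling. The binding condition comes from the work of Griesemer, Lieb and Loss \cite{GLL} on the Pauli--Fierz model. In the infrared singular case the linear model has no ground state \cite{LMS,DG,HM}; see also \cite{AHH}. Thus (3) shows that the couplings $\phi^4$ and $\phi$ behave in opposite ways.

{\bf [Spin-boson model]} Here a symmetry can cancel the infrared divergence. For $\nu=1/2$ and weak coupling, existence is due to Hasler and Herbst \cite{HH}, and a multiscale proof is given in \cite{BBKM}. Hasler, Hinrichs and Siebert \cite{HHS} proved existence for $\nu<1$ at any coupling for which the \emph{second} derivative of the regularized energies in an external field is uniformly bounded. They verified this bound at weak coupling \cite{HHS2}. Betz, Hinrichs, Kraft and Polzer \cite{BHKP}, following ideas of Spohn \cite{Sp89}, proved absence at strong coupling. The criterion (4) involves only the \emph{first} derivative, and its proof uses no symmetry, positivity or correlation inequality. The existence part also applies to spin-boson models (Remark \ref{r:sb}).

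{\bf [Singular perturbations]} Takaesu \cite{T} treated generalized spin-boson models with a quartic term at weak coupling. Dam and M{\o}ller \cite{DM} treated two-level systems with polynomial interactions at any coupling. For massless bosons their existence theorem requires degree at most four and \eqref{IR}. We know of no earlier existence theorem for interactions of degree four or more without infrared regularity.

\medskip
({\bf Strategy}) Self-adjointness follows from a Combes--Thomas type estimate in the variable $\phi$. For (2) and (3) we use the pull-through formula and compactness, as in \cite{Ge,GLL}, but we apply them to approximate ground states of $H$ itself. The idea of turning an energy inequality into an infrared bound is taken from \cite{HS,HHS}. In case (3) we obtain the energy inequality from Anderson's theorem on Gaussian measures \cite{An}. The absence proof follows Derezi\'nski and G\'erard \cite{DG}.

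For (4) we lower the infrared cutoff along a geometric sequence, as in Pizzo's method \cite{Pi,BBKM}. There is no small coupling constant. Instead, $E'(0)=0$ implies that the effective coupling tends to zero with the cutoff, at an unknown rate. We show that the rate is automatically exponential (Theorem \ref{t:iter}). The difficulty is that several low eigenvalues may persist on all scales, so that the charge is a matrix. We prove that this matrix commutes with the Hamiltonian up to exponentially small errors. Its norm can then decrease only by exponentially small amounts, and so it cannot tend to zero slowly.

Section 2 contains the definitions and the statements. Self-adjointness is proved in Section 3, and the infrared cutoff is studied in Section 4. Section 5 proves (2), (3) and the absence results. Section 6 proves (4). Standard facts are listed in the Appendix.

\section{Definition of the model}
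\subsection{Preliminaries}
Let $\hh=L^2(\R^d_k)$, and let $\cF$ be the boson Fock space over $\hh$, with vacuum $\Omega$, vacuum projection $\Pi_\Omega$ and number operator $N$. Inner products are antilinear in the first entry. We write $a(f)$, $a^\dagger(f)$ and $a(k)$ for the annihilation, creation and pointwise annihilation operators. The field $\phi(f)$ is the closure of $2^{-1/2}(a(f)+a^\dagger(f))$, so that $[\phi(f),\phi(g)]=i\Im(f,g)$.

For an interval $I$, let $\cF_I$ be the Fock space over $L^2(\{\omega\in I\})$, with field energy $\Hf^I$ and number operator $N_I$. If $I$ is the disjoint union of $I'$ and $I''$, then $\cF_I=\cF_{I'}\otimes\cF_{I''}$. We omit identity factors in tensor products. The form domain of a semibounded operator $A$ is $\cQ(A)$, and its quadratic form is $A[\cdot]$. The constant $C$ may change from line to line.

\subsection{The Hamiltonian}
The state space is $\cH=L^2(\R^d_x)\otimes\cF$. Put $\rho_x=\rho(x,\cdot)$, and let $\rho(k)$ be multiplication by $\rho(\cdot,k)$. We define
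\[
\Hd=K+\Hf,\qquad \phi=\phi(\rho)=\int^\oplus\phi(\rho_x)\,dx,\qquad H(h)=\Hd+P(\phi+h)\quad(h\in\R),
\]
where $H(h)$ has the domain $D(\Hd)\cap D(\phi^{2p})$. We set $E(h)=\inf\spec H(h)$, $H=H(0)$ and $E=E(0)$. The one-sided derivatives $E'_+(h)\le E'_-(h)$ exist by Lemma \ref{l:E}. Finally, $\mathcal D$ is the space of vectors in $D(\Hd)$ with finitely many bosons.

\subsection{Hypotheses and main theorems}
The first two hypotheses are assumed throughout.

\begin{hypothesis}[Hypothesis on $K$]\label{h:K}
$V=V_+-V_-$ is real, $H^1(\R^d)\cap\cQ(V_+)$ is dense in $L^2(\R^d)$, and $V_-$ is form bounded by $-\Delta$ with relative bound less than one. $K$ is the form sum $-\Delta+V$, normalized so that $K\ge0$.
\end{hypothesis}

\begin{hypothesis}[Hypothesis on $\omega$ and $\rho$]\label{h:rho}
$\omega$ and $\rho$ are measurable and $0<\omega<\infty$ almost everywhere. There are functions $\lambda,\lambda_1$ such that
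\begin{gather*}
|\rho(x,k)|\le\lambda(k),\qquad |\rho(x,k)-\rho(y,k)|\le|x-y|\lambda_1(k),\\
(\omega^{-1/2}+\omega^{1/2})\lambda\in\hh,\qquad(\omega^{-1/2}+1)\lambda_1\in\hh .
\end{gather*}
\end{hypothesis}

\begin{hypothesis}[Binding condition]\label{h:b}
\[
\lim_{R\to\infty}\inf\{H[\Psi]\mid \Psi\in\cQ(H),\ \|\Psi\|=1,\ \Psi=0\text{ for }|x|<R\}>E.
\]
\end{hypothesis}

If $K$ has a compact resolvent, this limit is infinite, because $H\ge K+\inf P$. Thus Hypotheses \ref{h:K}--\ref{h:b} follow from the hypotheses of \cite{Hi}.

\begin{hypothesis}[Reality condition]\label{h:r}
There is a conjugation on $\hh$ that commutes with $e^{-t\omega}$ for $t\ge0$ and fixes every $\rho_x$.
\end{hypothesis}

\begin{hypothesis}[At most critical infrared behavior]\label{h:c}
There is $\kappa>0$ such that
\[
\|\lambda1_{\{\omega<\sigma\}}\|\le C\sigma,\qquad \|\lambda_11_{\{\omega<\sigma\}}\|\le C\sigma^{1+\kappa},\qquad 0<\sigma\le1.
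\]
\end{hypothesis}

In \eqref{ex} we take $\lambda=|\rho_0|$, $\lambda_1=|k|\lambda$ and the conjugation $f\mapsto\overline{f(-\cdot)}$. Then Hypotheses \ref{h:rho} and \ref{h:r} hold and $\omega^{-1}\lambda_1\in\hh$. Hypothesis \ref{h:c} holds for $\nu\le1/2$, and $\omega^{-1}\rho_0\notin\hh$ for $\nu\ge1/2$.

\begin{thm}\label{t:sa}
$H$ is self-adjoint and bounded from below, and $\mathcal D$ is a core for it.
\end{thm}

\begin{thm}\label{t:ex}
Assume Hypothesis \ref{h:b}. Each of the following conditions implies that $H$ has a ground state:
\begin{itemize}
\item[(i)] $\omega^{-1}\lambda\in\hh$;
\item[(ii)] Hypothesis \ref{h:r} holds, and $P$ is even and nondecreasing on $[0,\infty)$;
\item[(iii)] $\omega^{-1}\lambda_1\in\hh$, and $E(h)\ge E-Ch^2$ for $h$ near $0$.
\end{itemize}
\end{thm}

\begin{thm}\label{t:abs}
Assume Hypothesis \ref{h:b}, $\omega^{-1}\lambda_1\in\hh$ and $\omega^{-1}\rho_0\notin\hh$. If $H$ has a ground state, then $E'_+(0)\le0\le E'_-(0)$.
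\end{thm}

\begin{thm}\label{t:main}
Assume Hypotheses \ref{h:b} and \ref{h:c}, and let $E(\cdot)$ be differentiable at $0$. If $E'(0)=0$, then $H$ has a ground state. If $\omega^{-1}\rho_0\notin\hh$, the converse also holds.
\end{thm}

The next two statements show that neither (i) nor the monotonicity in (ii) can be removed from Theorem \ref{t:ex}.

\begin{cor}\label{c:opt}
Let $K$ have a compact resolvent, $\omega^{-1}\lambda_1\in\hh$ and $\omega^{-1}\rho_0\notin\hh$. For every $P$, the operator $H(h)$ has a ground state for at least one $h$, and has none for a set of $h$ of positive measure.
\end{cor}

\begin{prop}\label{p:dw}
Let $K$ have a compact resolvent, $d=3$, $\omega=|k|$ and $\rho(x,k)=|k|^{-\nu}1_{\{|k|\le2\}}$ with $1/2<\nu<1$. Fix a sufficiently large $\alpha$, and let $P(t)=\epsilon t^4-\alpha t^2$. Then $H$ has no ground state for small $\epsilon>0$.
\end{prop}

\section{Self-adjointness of $H$}
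Let $q$ be the sesquilinear form of $\Hd$, and put $\|u\|_+^2=q(u,u)+\|u\|^2$. With $\sD u=(\nabla_xu,\omega^{1/2}a(\cdot)u)$ we have
\[
q(w,u)=(\sD w,\sD u)+(w,Vu),\qquad \|\sD u\|+\|V_+^{1/2}u\|\le C\|u\|_+ .
\]
The map $x\mapsto(1+\omega^{-1/2})\rho_x\in\hh$ is Lipschitz. It is therefore differentiable almost everywhere, and $\|\phi(\partial_j\rho)u\|\le C\|u\|_+$ by Proposition \ref{a:field}.

\begin{lem}\label{l:comm}
Let $F$ be the sum of a constant and a function in $H^3(\R)$. Then $F(\phi)$ preserves $\cQ(\Hd)$, and on this space
\begin{align*}
[\partial_j,F(\phi)]&=F'(\phi)\phi(\partial_j\rho)-\tfrac i2\Im(\rho_x,\partial_j\rho_x)F''(\phi),\\
[a(k),F(\phi)]&=2^{-1/2}\rho(k)F'(\phi).
\end{align*}
\end{lem}
\begin{proof}
First let $F(s)=e^{its}$. On vectors $f\otimes w$ with $f\in\cQ(K)$ and $w\in\cQ(\Hf)$, both formulas follow from the Weyl relations. These vectors span a form core, and $e^{it\phi}$ commutes with $V$. Hence the formulas extend to $\cQ(\Hd)$, and $\|e^{it\phi}u\|_+\le C(1+t^2)\|u\|_+$. For $F\in H^3(\R)$ we have $(1+t^2)\hat F\in L^1$, so we may integrate against $\hat F(t)$.
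\end{proof}

\begin{thm}\label{t:dom}
Let $\hat H$ be the form sum of $\Hd$ and $P(\phi)$. Then $D(\hat H)=D(\Hd)\cap D(\phi^{2p})$ and
\begin{equation}\label{graph}
\|\Hd u\|+\|\phi^{2p}u\|\le C(\|\hat Hu\|+\|u\|).
\end{equation}
The constant depends on $\rho$ only through $\lambda$ and $\lambda_1$.
\end{thm}
\begin{proof}
For $M\ge1$ and $0<\eta\le M^{-2}$ let
\[
F(t)=\Big(\frac{M^2+t^2}{1+\eta t^2}\Big)^{p/2},
\]
and write $F$ also for $F(\phi)$. The first two derivatives of $\log F$ are bounded by $C/M$, uniformly in $\eta$. By Lemma \ref{l:comm}, the operators $X_\pm=F^{\mp1}[\sD,F^{\pm1}]$ satisfy $\|X_\pm v\|\le CM^{-1}\|v\|_+$.

Let $u\in D(\hat H)$ and $v=Fu$. If $M$ is fixed large enough, then
\[
\Re\, q(F^2u,u)=\Re\big((\sD+X_+)v,(\sD+X_-)v\big)+(v,Vv)\ge q(v,v)-CM^{-1}\|v\|_+^2\ge-\|v\|^2 .
\]
Moreover $P\ge cF^2-C$, with $c>0$ and $C$ independent of $\eta$. Hence
\[
\Re(F^2u,\hat Hu)\ge c\|F^2u\|^2-C\|F^2u\|\|u\|,
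\]
so $\|F^2u\|\le C(\|\hat Hu\|+\|u\|)$. Letting $\eta\downarrow0$ gives the bound on $\phi^{2p}u$.

Now $(\Hd w,u)=(w,\hat Hu-P(\phi)u)$ for all $w\in\mathcal D$, and $\mathcal D$ is a core for $\Hd$. So $u\in D(\Hd)$ and \eqref{graph} holds. The inclusion $D(\Hd)\cap D(\phi^{2p})\subset D(\hat H)$ is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sa}]
By Theorem \ref{t:dom}, $H=\hat H$. It remains to prove that $\mathcal D$ is a core. Let $u\in D(H)$ and $\epsilon>0$. The vector $e^{-\epsilon N}u$ lies in $D(\Hd)\cap D(N^p)$, so it is the limit in graph norm of its truncations in the boson number.

For fixed $x$, represent $\phi(\rho_x)$ as $2^{-1/2}\|\rho_x\|y$, with a standard Gaussian variable $y$. Then $e^{-\epsilon N}$ is the tensor product of a contraction and the Mehler operator $T_\epsilon$ in $y$, which is a symmetric Markov operator. For $w=1+y^{4p}$ we have $T_\epsilon w\le Cw$ uniformly in $\epsilon$, and so
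\[
\mathbb E\big[w|T_\epsilon f|^2\big]\le\mathbb E\big[(T_\epsilon w)|f|^2\big]\le C\,\mathbb E\big[w|f|^2\big].
\]
Thus $e^{-\epsilon N}u$ is bounded in graph norm, and converges weakly to $u$ in $D(H)$ as $\epsilon\downarrow0$. The graph closure of $\mathcal D$ is weakly closed, so it contains $u$.
\end{proof}

\section{The Hamiltonian with an infrared cutoff}
In this section we assume Hypothesis \ref{h:b}.

\subsection{Comparison of cutoffs and localization of the particle}
For $0\le\sigma\le1$ we define
\[
\cH_\sigma=L^2(\R^d_x)\otimes\cF_{[\sigma,\infty)},\qquad \phi_\sigma=\phi(\rho1_{\{\omega\ge\sigma\}}),\qquad H_\sigma=K+\Hf^{[\sigma,\infty)}+P(\phi_\sigma).
\]
For $\sigma=0$ these are $\cH$, $\phi$ and $H$. For $0\le\tau<\sigma$ we also use the operators
\[
H_{\tau,\sigma}=H_\sigma+\Hf^{[\tau,\sigma)},\qquad \xi=\phi(\rho1_{\{\tau\le\omega<\sigma\}})
\]
on $\cH_\tau=\cH_\sigma\otimes\cF_{[\tau,\sigma)}$. Section 3 applies to $H_\sigma$ and $H_{\tau,\sigma}$, with constants independent of the cutoffs. The operators $\phi_\sigma$ and $\xi$ commute strongly, and $\phi_\tau$ is the closure of their sum.

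Put $\beta_\sigma=\|\omega^{-1/2}\lambda1_{\{\omega<\sigma\}}\|$, which tends to zero with $\sigma$. Proposition \ref{a:field} gives
\begin{equation}\label{xi}
\|\xi^ju\|\le C\beta_\sigma^j\|(\Hf^{[\tau,\sigma)}+\sigma)^{j/2}u\|,\qquad j=1,2.
\end{equation}
For a function $0\le w(x)\le1$, H\"older's inequality gives
\begin{equation}\label{hold}
\|wP'(\phi_\sigma)u\|\le C\|wu\|^{\frac1{2p}}\|(1+\phi_\sigma^{2p})u\|^{1-\frac1{2p}}.
\end{equation}

\begin{lem}\label{l:cmp}
Let $W$ be $P$ or $P'$. If $u\in D(H_\tau)$ and $v\in D(H_{\tau,\sigma})$ have graph norms at most one, then
\[
|(W(\phi_\tau)u,v)-(u,W(\phi_\sigma)v)|\le C\beta_\sigma .
\]
In particular, $H_{0,\sigma}\to H$ in the norm resolvent sense as $\sigma\downarrow0$.
\end{lem}
\begin{proof}
We have $|W(s)-W(t)|\le C|s-t|(1+s^{2p}+t^{2p})$. In a joint spectral representation of $\phi_\sigma$ and $\xi$, the difference is therefore at most
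\[
C\big(\|(1+\phi_\tau^{2p})u\|\|\xi v\|+\|\xi u\|\|\phi_\sigma^{2p}v\|\big).
\]
Now use \eqref{graph} and \eqref{xi}. The last assertion follows from the resolvent identity.
\end{proof}

\begin{lem}\label{l:loc}
There are positive constants $C_0,\zeta,\sigma_*$ with the following properties for $0\le\sigma\le\sigma_*$. First,
\[
H_\sigma\ge e_\sigma:=E-C_0\|\lambda1_{\{\omega<\sigma\}}\|^2 .
\]
Second, for $\mu\le E+\zeta$, $R>0$ and $u\in D(H_\sigma)$,
\begin{equation}\label{loc}
\|\min(|x|,R)u\|\le C\big(\|u\|+R\|(H_\sigma-\mu)u\|\big).
\end{equation}
\end{lem}
\begin{proof}
Take $\tau=0$ and put $\delta=\|\lambda1_{\{\omega<\sigma\}}\|^2$. In the vacuum, $\xi$ is a centered Gaussian of variance at most $\delta$. So the vacuum expectation of $P(t+\xi)$ is at most $P(t)+C\delta(1+t^{2p})$. For unit vectors $u\in\cQ(H_\sigma)$ it follows that
\[
H[u\otimes\Omega]\le(1+C\delta)H_\sigma[u]+C'\delta .
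\]
This gives the first claim. With Hypothesis \ref{h:b}, it also gives $R_0,\zeta,\sigma_*$ such that $H_\sigma[u]\ge(E+2\zeta)\|u\|^2$ whenever $\sigma\le\sigma_*$ and $u=0$ for $|x|<R_0$.

Let $w=\min((|x|-R_0)_+,R)$. The IMS formula yields
\begin{align*}
\zeta\|wu\|^2\le(H_\sigma-\mu)[wu]&=\Re(w^2u,(H_\sigma-\mu)u)+\||\nabla w|u\|^2\\
&\le R\|wu\|\|(H_\sigma-\mu)u\|+\|u\|^2 .
\end{align*}
Since $\min(|x|,R)\le w+R_0$, we obtain \eqref{loc}.
\end{proof}

\subsection{Pull-through formula and compactness}
\begin{lem}[Pull-through formula]\label{l:pt}
Let $0\le\tau\le\sigma$, $\sigma>0$, $\mu\in\R$ and $\Psi\in D(H_\tau^2)$. Then, in $L^2(\{\omega\ge\sigma\};\cH_\tau)$,
\[
(H_\tau-\mu+\omega(k))a(k)\Psi=a(k)(H_\tau-\mu)\Psi-2^{-1/2}\rho(k)P'(\phi_\tau)\Psi .
\]
\end{lem}
\begin{proof}
Both $a(\cdot)\Psi$ and $a(\cdot)H_\tau\Psi$ lie in this space, because $\Psi,H_\tau\Psi\in\cQ(\Hf)$. Let $f\in D(\omega)$ be supported in $\{\omega\ge\sigma\}$, and let $\Theta\in D(H_\tau)$ have finitely many bosons. Then
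\begin{equation}\label{ccr}
[H_\tau,a^\dagger(f)]\Theta=a^\dagger(\omega f)\Theta+2^{-1/2}(\rho_x,f)P'(\phi_\tau)\Theta .
\end{equation}
Pairing with $\Psi$ gives the formula tested against $f\otimes\Theta$. By Theorem \ref{t:sa}, such vectors span a core for $\omega\otimes1+1\otimes H_\tau$.
\end{proof}

\begin{lem}\label{l:cpt}
Let $0\le\tau\le\sigma\le\sigma_*$, $\sigma>0$ and $\mu<\min(e_\tau+\sigma,E+\zeta)$. Let $\Psi_j$ be unit vectors in $\Ran1_{[-1/j,1/j]}(H_\tau-\mu)$. For every $\epsilon>0$ there is a finite rank projection $Y$ on $\cH_\sigma$ with
\[
\limsup_{j\to\infty}\|(1-Y\otimes1)\Psi_j\|\le\epsilon .
\]
\end{lem}
\begin{proof}
Choose finite rank projections $\pi_l\uparrow1$ on $\hh_\sigma=L^2(\{\omega\ge\sigma\})$. Call a bounded sequence $\Xi_j\in\hh_\sigma\otimes\cH_\tau$ \emph{tight} if $\lim_l\limsup_j\|(1-\pi_l)\Xi_j\|=0$. Tightness is preserved by tensor products of bounded operators, and hence by norm limits of their finite sums.

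By \eqref{loc}, $\limsup_j\|1_{\{|x|>R\}}\Psi_j\|\le C/R$. By \eqref{graph} and \eqref{hold}, the vectors $\Theta_j=P'(\phi_\tau)\Psi_j$ are bounded, and $\limsup_j\|1_{\{|x|>R\}}\Theta_j\|\to0$ as $R\to\infty$. The set $\{\rho_x\mid|x|\le R\}$ is compact in $\hh$. Hence $\rho(\cdot)\Theta_j$ is tight.

The map $t\mapsto(H_\tau-\mu+t)^{-1}$ is norm continuous on $[\sigma,\infty)$ and vanishes at infinity. So $(H_\tau-\mu+\omega)^{-1}$ is a norm limit of finite sums of operators $1_I(\omega)\otimes B$. Also $a(\cdot)(H_\tau-\mu)\Psi_j\to0$ in $\hh_\sigma\otimes\cH_\tau$. By Lemma \ref{l:pt}, $a(\cdot)\Psi_j$ is tight. On $\cF_{[\sigma,\infty)}$ we have $1-\Gamma(\pi_l)\le d\Gamma(1-\pi_l)$, and therefore
\[
\lim_l\limsup_j\|(1-\Gamma(\pi_l))\Psi_j\|=0 .
\]

Finally, $N_{[\sigma,\infty)}[\Psi_j]$ and $\|\nabla_x\Psi_j\|$ are bounded, and $1_{\{|x|\le R\}}(1-\Delta)^{-1/2}$ is compact. Let $\pi_l'\uparrow1$ be finite rank projections on $L^2(\R^d_x)$. Then $Y=\pi'_l\otimes\Gamma(\pi_l)1_{[0,l]}(N_{[\sigma,\infty)})$ has the required property for large $l$.
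\end{proof}

\begin{cor}\label{c:hvz}
For $0<\sigma\le\sigma_*$, the spectrum of $H_\sigma$ below $\min(e_\sigma+\sigma,E+\zeta)$ is discrete.
\end{cor}
\begin{proof}
If $\mu$ were in the essential spectrum, the vectors $\Psi_j$ could be chosen orthonormal. This contradicts Lemma \ref{l:cpt} with $\tau=\sigma$.
\end{proof}

\section{Existence and absence of a ground state}
\subsection{Existence}
We assume Hypothesis \ref{h:b} and fix unit vectors $\Psi_j\in\Ran1_{[0,1/j]}(H-E)$.

\begin{lem}\label{l:crit}
Suppose that the function
\[
\ell(k)=\limsup_{j\to\infty}\|(H-E+\omega(k))^{-1}\rho(k)P'(\phi)\Psi_j\|
\]
is square integrable on $\{\omega<1\}$. Then $H$ has a ground state.
\end{lem}
\begin{proof}
Choose $0<\sigma\le\sigma_*$ with $\|\ell1_{\{\omega<\sigma\}}\|\le1/4$. Take $Y$ from Lemma \ref{l:cpt}, applied to $H$ with $\mu=E$ and $\epsilon=1/4$. For $0\le\tau<\sigma$ let $Y_\tau=Y\otimes\Pi_\Omega$ on $\cH_\tau$.

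Let $\tau>0$. Lemma \ref{l:pt} and Fatou's lemma, with the majorant $C\lambda/\tau$, give $\limsup_j\|N_{[\tau,\sigma)}^{1/2}\Psi_j\|\le1/4$. Hence $\liminf_j\|(Y_\tau\otimes1)\Psi_j\|\ge1/2$. Since $e^{-t(H-E)}\Psi_j-\Psi_j\to0$, we obtain
\[
\|(Y_\tau\otimes1)e^{-t(H-E)}\|\ge1/2,\qquad t>0 .
\]
The semigroup of $H_{0,\tau}$ is a tensor product, so
\[
\|(Y_\tau\otimes1)e^{-tH_{0,\tau}}\|=\|Y_\tau e^{-tH_\tau}\|=\|Y_0e^{-tH_{0,\tau}}\| .
\]
By Lemma \ref{l:cmp}, $e^{-tH_{0,\tau}}\to e^{-tH}$ in norm as $\tau\downarrow0$. Thus $\|Y_0e^{-t(H-E)}\|\ge1/2$. Since $Y_0$ has finite rank, the limit $t\to\infty$ gives $\|Y_01_{\{E\}}(H)\|\ge1/2$.
\end{proof}

For a bounded real function $g(x)$, let $H^g$ be the form sum $\Hd+P(\phi+g)$.

\begin{lem}\label{l:resp}
Let $|g|\le1$, $0<h\le1$ and $\vartheta\ge0$. If $H^{hg}\ge E-\vartheta$ and $H^{-hg}\ge E-\vartheta$, then
\[
\pm gP'(\phi)\le Ch^{-1}(H-E)+\vartheta/h+Ch,
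\]
with $C$ independent of $g$, $h$ and $\vartheta$.
\end{lem}
\begin{proof}
For $|s|\le1$ we have $P(t+s)\le P(t)+sP'(t)+Cs^2(1+t^{2p})$. Therefore
\[
E-\vartheta\le H^{\mp hg}\le H\mp hgP'(\phi)+Ch^2(H-E+1).\qedhere
\]
\end{proof}

\begin{lem}\label{l:and}
Under condition (ii) of Theorem \ref{t:ex}, $H^g\ge E$ for every bounded real $g$.
\end{lem}
\begin{proof}
We use Proposition \ref{a:gauss}. Let $0\le f\in L^2(\R^d_x)$, $t>0$ and $s=t/n$. Since $e^{-sK}$ preserves positivity, there is a finite positive measure $\mathsf m$ on $\R^{dn}$ with
\[
(f,u_1e^{-sK}\cdots u_ne^{-sK}f)=\int\prod_iu_i(x_i)\,d\mathsf m
\]
for bounded functions $u_i$. Consequently
\[
\big(f\otimes\Omega,(e^{-sP(\phi+g)}e^{-s\Hd})^nf\otimes\Omega\big)=\int\mathbb E\Big[\prod_{i=1}^ne^{-sP(Z_i+g(x_i))}\Big]d\mathsf m .
\]
Here $Z$ is a centered Gaussian vector whose covariance depends on $x_1,\dots,x_n$ but not on $g$.

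The function $\prod_ie^{-sP(z_i)}$ is a positive mixture of indicator functions of centered boxes. By Anderson's inequality, the expectation is largest for $g=0$. The Trotter--Kato formula now gives
\[
(f\otimes\Omega,e^{-tH^g}f\otimes\Omega)\le(f\otimes\Omega,e^{-tH}f\otimes\Omega)\le e^{-tE}\|f\|^2 .
\]
It also shows that $e^{-tH^g}$ preserves positivity. Hence $(\Psi,e^{-tH^g}\Psi)\le e^{-tE}\|f\|^2$ for all $t$ whenever $|\Psi|\le f\otimes1$. The spectral measure of such a $\Psi$ is supported in $[E,\infty)$, and these vectors are dense as $f$ varies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
We estimate $\ell(k)$ for $\omega=\omega(k)<1$ and apply Lemma \ref{l:crit}. In case (i), $\ell\le C\lambda/\omega$ by \eqref{graph}.

For the other cases, suppose that Lemma \ref{l:resp} applies to $g$ with $h=\omega^{1/2}$ and $\vartheta\le Ch^2$. Then $\pm gP'(\phi)\le C\omega^{-1/2}(H-E+\omega)$, and therefore
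\begin{equation}\label{half}
\limsup_j\|(H-E+\omega)^{-1}gP'(\phi)\Psi_j\|\le C\omega^{-1}\lim_j\|(H-E+\omega)^{1/2}\Psi_j\|=C\omega^{-1/2}.
\end{equation}
In case (ii), Lemma \ref{l:and} allows us to take for $g$ the real and imaginary parts of $\rho(\cdot,k)/\lambda(k)$. Thus $\ell\le C\omega^{-1/2}\lambda$.

In case (iii), \eqref{half} holds for $g=1$. Write $\rho(k)=\rho_0(k)+r(k)$, where $|r(k)|\le\min(\lambda_1(k)|x|,2\lambda(k))$. By \eqref{graph}, $\|P'(\phi)(H-E+\omega)^{-1}\|\le C/\omega$. So \eqref{loc} gives
\begin{equation}\label{rest}
\limsup_j\|(H-E+\omega)^{-1}r(k)P'(\phi)\Psi_j\|\le C\omega^{-1}\limsup_j\|r(k)\Psi_j\|\le C\omega^{-1}\lambda_1(k).
\end{equation}
Thus $\ell\le C(\omega^{-1/2}\lambda+\omega^{-1}\lambda_1)$.
\end{proof}

\subsection{Absence}
\begin{lem}\label{l:E}
$E(h)\to\infty$ as $|h|\to\infty$. On each bounded interval, $E(h)-Ch^2$ is concave for some $C$. In particular, $E$ is locally Lipschitz, and $E'_+\le E'_-$ with equality outside a countable set.
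\end{lem}
\begin{proof}
We have $\phi^2\le C(\Hf+1)$ and $t^2\le C(P(t)+C)$. Hence $h^2\le2\phi^2+2(\phi+h)^2\le C(H(h)+C)$, which is the first claim.

For $h$ in a bounded interval, $E(h)$ is the infimum of $H(h)[\Psi]$ over unit vectors with $\|\phi^p\Psi\|\le C$. The second derivatives of these polynomials in $h$ are uniformly bounded, and an infimum of concave functions is concave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:abs}]
Let $\Phi$ be a normalized ground state, and put $\Theta=P'(\phi)\Phi$. By Lemma \ref{l:pt} and by \eqref{rest} with $\Psi_j=\Phi$,
\[
a(k)\Phi+2^{-1/2}\rho_0(k)(H-E+\omega(k))^{-1}\Theta\in L^2(\{\omega<1\};\cH).
\]
Choose $\tau_j>0$ such that $g_j=\omega^{-1}\rho_01_{\{\tau_j\le\omega<1/j\}}$ satisfies $\|g_j\|\to\infty$. Put $f_j=g_j/\|g_j\|^2$, so that $\|f_j\|\to0$. Then
\[
a(f_j)\Phi=-\frac1{\sqrt2}\int\frac{|g_j|^2}{\|g_j\|^2}\,\omega(H-E+\omega)^{-1}\Theta\,dk+O(\|f_j\|)\longrightarrow-\frac1{\sqrt2}1_{\{E\}}(H)\Theta .
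\]
On the other hand, $(u,a(f_j)\Phi)=(a^\dagger(f_j)u,\Phi)\to0$ for $u\in\mathcal D$. Thus
\begin{equation}\label{neutral}
1_{\{E\}}(H)P'(\phi)\Phi=0 .
\end{equation}
In particular $(\Phi,P'(\phi)\Phi)=0$. So $E(h)\le H(h)[\Phi]\le E+Ch^2$ for $|h|\le1$, which gives $E'_+(0)\le0\le E'_-(0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:opt}]
By Lemma \ref{l:E}, $E(\cdot)$ attains its minimum at some $h$, and Theorem \ref{t:ex}(iii) applies to $P(\cdot+h)$. Since $E(\cdot)$ is locally Lipschitz and not constant, $E'(h)$ exists and is nonzero on a set of positive measure. There Theorem \ref{t:abs} excludes a ground state.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dw}]
Coherent states show that $\Hf-\alpha\phi^2$ is unbounded from below for large $\alpha$. Hence $E\to-\infty$ as $\epsilon\downarrow0$. Suppose that $\Phi$ is a normalized ground state. We show that $E\ge-C$, with constants independent of $\epsilon\le1$.

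Let $\mathsf m$ be the spectral measure of $\Theta=P'(\phi)\Phi$ for $H-E$. By \eqref{neutral}, $\mathsf m(\{0\})=0$. From $(\Phi,P(\phi)\Phi)\le E\le C$ we get $\epsilon\|\phi^2\Phi\|\le C$, and so $\|P''(\phi)\Phi\|\le C$. Since $\rho$ does not depend on $x$, Lemma \ref{l:comm} gives
\[
(H-E)[F(\phi)\Phi]=\tfrac12\|\omega^{1/2}\rho\|^2\|F'(\phi)\Phi\|^2
\]
for real $F\in C_{\rm c}^\infty(\R)$. Letting $F$ approach $P'$, we find $\int t\,d\mathsf m(t)\le C$.

For small $t$ we use Cook's argument from scattering theory. Let $g\in C_{\rm c}^\infty((0,2))$ and $f_s=(4\pi)^{-1}e^{-is\omega}g(\omega)\omega^{2\nu-2}\rho$. Then $(\rho,f_s)=\int e^{-ist}g(t)\,dt$. By testing against $\mathcal D$, the identity \eqref{ccr} extends to $\Phi$. Thus
\[
\frac d{ds}e^{is(H-E)}a^\dagger(f_s)\Phi=\frac i{\sqrt2}(\rho,f_s)e^{is(H-E)}\Theta .
\]
The right side integrates over $\R$ to $i\sqrt2\pi g(H-E)\Theta$. By the Riemann--Lebesgue lemma,
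\[
\|a^\dagger(f_s)\Phi\|^2=\|f_0\|^2+\|a(f_s)\Phi\|^2\longrightarrow\|f_0\|^2\qquad(|s|\to\infty).
\]
Therefore $\int|g|^2d\mathsf m\le C\|f_0\|^2\le C\int|g(t)|^2t^{2\nu-2}dt$. Since $\nu>1/2$, we obtain $\mathsf m((0,1])\le C$.

Altogether $\|\Theta\|\le C$. By Lemma \ref{l:pt}, $\Hf[\Phi]\le\frac12\|\omega^{-1/2}\rho\|^2\|\Theta\|^2\le C$. Hence $E\ge-\alpha\|\phi\Phi\|^2\ge-C$, which is false for small $\epsilon$.
\end{proof}

\section{Existence of a ground state in the critical case}
\subsection{An iteration theorem}
We fix $\gamma=2^{-20}$. Let $L\ge0$ be self-adjoint on a Hilbert space $\mathcal X$. Let $F\ge0$ and $\psi$ be self-adjoint on a Hilbert space $\mathcal Y$, with $\|\psi(1+F)^{-1/2}\|\le C_1$. For bounded self-adjoint $B$ on $\mathcal X$ we put
\[
|B|_L=\|(1+L)^{-1/4}B(1+L)^{-1/4}\|,\qquad M=\gamma^{-1}L+F,\qquad \cG(B)=(1+M+B\psi)^{-1}.
\]
The last two operators act on $\mathcal X\otimes\mathcal Y$.

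\begin{lem}\label{l:step}
If $C_1|B|_L\le1/2$ and $C_1|B'|_L\le1/2$, then $\cG(B)$ exists, has range $D(M)$, and
\[
0\le\cG(B)\le2\cG(0),\qquad\|\psi\cG(B)\|\le2C_1,\qquad\|\cG(B)-\cG(B')\|\le4C_1|B-B'|_L .
\]
\end{lem}
\begin{proof}
The operator $B\psi$ is infinitesimally $M$-bounded. By Proposition \ref{a:op}, $\pm\psi\le C_1(1+F)^{1/2}$. Hence
\[
\pm B\psi\le C_1|B|_L(1+L)^{1/2}(1+F)^{1/2}\le C_1|B|_L(1+M).
\]
This gives the first bound and $\|(1+M)^{1/2}\cG(B)\|\le2$. The second bound follows at once, and the third follows from the resolvent identity.
\end{proof}

Now suppose that such data $L_n,F_n,\psi_n$ on $\mathcal X_n,\mathcal Y_n$ are given for all large $n$, with a common $C_1$ and with $\mathcal X_{n+1}=\mathcal X_n\otimes\mathcal Y_n$. Suppose that $F_n$ annihilates a unit vector $\Omega$ and that $F_n\ge1$ on $\Omega^\perp$. We write $|\cdot|_n$, $M_n$, $\cG_n$ for the objects defined above, and
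\[
G_n=(1+L_n)^{-1},\qquad\Pi_n=1_{[0,1/2]}(L_n),\qquad\Pi_n^0=\Pi_n\otimes\Pi_\Omega .
\]
A sequence is called \emph{negligible} if it is $O(\theta^n)$ for some $0<\theta<1$. The symbol $\varepsilon_n$ stands for any nonnegative negligible sequence. A nonnegative sequence with $x_{n+1}\le x_n/2+\varepsilon_n$ is negligible.

\begin{thm}\label{t:iter}
Let $J_n$ be uniformly bounded self-adjoint operators on $\mathcal X_n$. Assume:
\begin{itemize}
\item[(A1)] $\Pi_n$ has finite nonzero rank for large $n$;
\item[(A2)] $|J_n|_n\to0$;
\item[(A3)] $\|G_{n+1}-\cG_n(J_n)\|$ and $|J_{n+1}-J_n|_{n+1}$ are negligible.
\end{itemize}
Then $|J_n|_n$ and $\|\Pi_{n+1}-\Pi_n^0\|$ are negligible.
\end{thm}
\begin{proof}
\emph{Step 1: a spectral gap.} By (A2), (A3) and Lemma \ref{l:step}, $\|G_{n+1}-\cG_n(0)\|\to0$. The operator $M_n$ equals $\gamma^{-1}L_n$ on $\mathcal X_n\otimes\Omega$ and is at least $1$ on the complement. For large $n$, the min-max principle gives
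\[
\rank\Pi_{n+1}\le\rank1_{[0,3/4]}(M_n)=\rank1_{[0,3\gamma/4]}(L_n)\le\rank\Pi_n .
\]
So these ranks are eventually equal to a constant $m\ge1$, and then $l_n:=\|L_n\Pi_n\|\le3\gamma/4$. Comparing the $m$-th largest eigenvalues of $G_{n+1}$ and $\cG_n(0)$, we get $l_n=\gamma l_{n+1}+o(1)$. Hence $l_n\to0$.

For large $n$, neither $L_{n+1}$ nor $M_n$ has spectrum in $(1/4,1/2)$, and $1_{[0,1/2]}(M_n)=\Pi_n^0$. The Riesz formula gives
\begin{equation}\label{proj}
\|\Pi_{n+1}-\Pi_n^0\|\le C\|G_{n+1}-\cG_n(0)\|\le C|J_n|_n+\varepsilon_n .
\end{equation}

\emph{Step 2: a contraction.} Put $Z_n=(1+L_n)\cG_n(0)$. This operator commutes with $L_n$ and $F_n$, and
\begin{equation}\label{Z}
0\le Z_n\le1,\qquad\|Z_n\Pi_n^\perp\|\le3\gamma,\qquad\|(Z_n-1)\Pi_n^0\|\to0 .
\end{equation}
We claim that for bounded self-adjoint $B$ on $\mathcal X_n$,
\begin{equation}\label{contr}
\Pi_nB\Pi_n=0\quad\Longrightarrow\quad|B|_{n+1}\le\tfrac18|B|_n+\varepsilon_n\|B\| .
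\end{equation}
Indeed, Proposition \ref{a:op} gives $\|G_{n+1}^{1/4}-\cG_n(J_n)^{1/4}\|\le\varepsilon_n$ and $\cG_n(J_n)^{1/2}\le\sqrt2\,\cG_n(0)^{1/2}$. With $\hat B=G_n^{1/4}BG_n^{1/4}$, it follows that
\[
|B|_{n+1}\le\sqrt2\,\|Z_n^{1/4}\hat BZ_n^{1/4}\|+\varepsilon_n\|B\| .
\]
Since $\hat B=\Pi_n^\perp\hat B+\Pi_n\hat B\Pi_n^\perp$, the first term is at most $2\sqrt2(3\gamma)^{1/4}|B|_n\le|B|_n/8$.

\emph{Step 3: an almost conserved charge.} Fix a large $n_0$ and define
\[
Q_{n_0}=\Pi_{n_0}J_{n_0}\Pi_{n_0},\qquad Q_{n+1}=\Pi_{n+1}J_{n+1}\Pi_{n+1}+\Pi_{n+1}^\perp Q_n\Pi_{n+1}^\perp .
\]
From now on $n\ge n_0$. The symbol $\eta$ denotes numbers that are independent of $n$ and tend to zero as $n_0\to\infty$. Put $q_n=\|\Pi_nJ_n\Pi_n\|\le2|J_n|_n$. Then $Q_n$ commutes with $\Pi_n$, and $\|Q_n\|\le\sup_{j\ge n_0}q_j\le\eta$. We follow the bounded sequences
\[
r_n=|J_n-Q_n|_n,\qquad b_n=\|\Pi_n^\perp[Q_n,G_n]\|,\qquad c_n=\|\Pi_n[Q_n,G_n]\|,
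\]
and write $t_n=r_n+b_n+c_n$.

We need two identities. Since $Q_n$ commutes with $F_n$, and $\gamma^{-1}Z_n=1+(\gamma^{-1}-1-F_n)\cG_n(0)$,
\begin{equation}\label{id1}
[Q_n,\cG_n(0)]=\gamma^{-1}Z_n[Q_n,G_n]Z_n .
\end{equation}
Next let $U_n=1-Q_n\psi_n\cG_n(Q_n)$. Then $\|U_n-1\|\le\eta$ and $\cG_n(Q_n)=\cG_n(0)U_n=U_n^*\cG_n(0)$. Since $Q_n$ commutes with $Q_n\psi_n$,
\begin{equation}\label{id2}
[Q_n,\cG_n(Q_n)]=U_n^*[Q_n,\cG_n(0)]U_n .
\end{equation}

Put $X_n=[Q_n,G_{n+1}]$. By (A3) and Lemma \ref{l:step}, $X_n$ differs from the left side of \eqref{id2} by at most $\eta r_n+\varepsilon_n$. By \eqref{Z} and \eqref{id1},
\[
\|[Q_n,\cG_n(0)]\|\le9\gamma b_n+\gamma^{-1}c_n,\qquad\|\Pi_n^0[Q_n,\cG_n(0)]\Pi_n^0\|\ge(1-\eta)\gamma^{-1}c_n .
\]
Together with \eqref{id2} and $\|\Pi_{n+1}-\Pi_n^0\|\le\eta$, this gives
\begin{align}
\|X_n\|&\le9\gamma b_n+\gamma^{-1}c_n+\eta t_n+\varepsilon_n,\label{Xup}\\
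\|\Pi_{n+1}X_n\Pi_{n+1}\|&\ge\gamma^{-1}c_n-\eta t_n-\varepsilon_n .\label{Xlow}
\end{align}

\emph{Step 4: $t_n$ is negligible.} Write $\Pi=\Pi_{n+1}$, $A_n=\Pi^\perp Q_n\Pi$ and $R_n=J_{n+1}-Q_n$. We have $\Pi^\perp X_n\Pi=A_nG_{n+1}-G_{n+1}A_n$. Here $\|(G_{n+1}-1)\Pi\|\le\eta$ and $\|G_{n+1}\Pi^\perp\|\le2/3$. This gives the first of the bounds
\begin{equation}\label{AR}
\|A_n\|\le4\|X_n\|,\qquad|R_n|_{n+1}\le\tfrac18r_n+\varepsilon_n .
\end{equation}
The second follows from (A3) and from \eqref{contr} with $B=J_n-Q_n$. By the definition of $Q_{n+1}$,
\begin{align*}
J_{n+1}-Q_{n+1}&=R_n-\Pi R_n\Pi+A_n+A_n^*,\\
\Pi^\perp[Q_{n+1},G_{n+1}]&=\Pi^\perp X_n\Pi^\perp,\\
\Pi[Q_{n+1},G_{n+1}]&=\Pi X_n\Pi+[\Pi R_n\Pi,(G_{n+1}-1)\Pi].
\end{align*}
Note that $\|A_n+A_n^*\|=\|A_n\|$. With $s_n=r_n+b_n$ we thus have
\[
s_{n+1}\le\tfrac14r_n+5\|X_n\|+\varepsilon_n,\qquad c_{n+1}\ge\|\Pi X_n\Pi\|-\eta r_n-\varepsilon_n .
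\]
Insert \eqref{Xup} and \eqref{Xlow}. If $n_0$ is large enough, we obtain
\begin{equation}\label{cone}
s_{n+1}\le\frac13s_n+\frac6\gamma c_n+\varepsilon_n,\qquad2c_n\le c_{n+1}+\frac\gamma{36}s_n+\varepsilon_n .
\end{equation}
Let $s_n^*=\sup_{j\ge n}s_j$ and $c_n^*=\sup_{j\ge n}c_j$. Both are finite. The second inequality in \eqref{cone} gives $c_n^*\le\frac\gamma{36}s_n^*+\varepsilon_n$. The first then gives $s_{n+1}^*\le\frac12s_n^*+\varepsilon_n$. Hence $t_n$ is negligible. By \eqref{Xup} and \eqref{AR}, so are $\|A_n\|$ and $|R_n|_{n+1}$.

\emph{Step 5: conclusion.} Choose a unit vector $u\in\Ran\Pi_n^0$ with $Q_nu=\pm q_nu$. Then $\|\Pi u\|\ge1/2$ and
\[
\Pi J_{n+1}\Pi u=\pm q_n\Pi u-A_n^*u+\Pi R_n\Pi u .
\]
Thus $q_n\le q_{n+1}+\varepsilon_n$. Since $q_n\to0$ by (A2), we get $q_n\le\sum_{j\ge n}\varepsilon_j$, which is negligible. Finally, (A3) and \eqref{contr} with $B=J_n-\Pi_nJ_n\Pi_n$ give
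\[
|J_{n+1}|_{n+1}\le\tfrac14|J_n|_n+q_n+\varepsilon_n .
\]
So $|J_n|_n$ is negligible, and \eqref{proj} completes the proof.
\end{proof}

\subsection{Application to the Nelson Hamiltonian}
In this subsection we assume Hypotheses \ref{h:b} and \ref{h:c}, and $E'(0)=0$. Hypothesis \ref{h:c} and summation over dyadic shells give
\begin{equation}\label{scal}
\beta_\sigma\le C\sigma^{1/2},\qquad\|\omega^{-1/2}\lambda_11_{\{\omega<\sigma\}}\|\le C\sigma^{1/2+\kappa},\qquad0\le E-e_\sigma\le C\sigma^2,
\end{equation}
and also $\omega^{-1}\lambda_1\in\hh$. For $0\le\sigma\le\sigma_*$ we define, on $\cH_\sigma$,
\[
S_\sigma=(H_\sigma-e_\sigma+1)^{-1},\qquad J_\sigma=S_\sigma P'(\phi_\sigma)S_\sigma .
\]
By \eqref{graph}, the operators $P'(\phi_\sigma)S_\sigma$ and $J_\sigma$ are uniformly bounded.

Let $\sigma>0$ and $\tau\in\{0,\gamma\sigma\}$. Put $\xi_0=\phi(\rho_01_{\{\tau\le\omega<\sigma\}})$. We apply Lemma \ref{l:step} to $\mathcal X=\cH_\sigma$, $\mathcal Y=\cF_{[\tau,\sigma)}$ and
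\[
L=\frac{H_\sigma-e_\sigma}\sigma,\qquad F=\frac{\Hf^{[\tau,\sigma)}}{\gamma\sigma},\qquad\psi=\frac{\xi_0}{\gamma\sigma}.
\]
By \eqref{scal} and Proposition \ref{a:field}, $C_1$ can be chosen independently of $\sigma$. We have $M=(H_{\tau,\sigma}-e_\sigma)/(\gamma\sigma)$, and we put
\[
G=\Big(1+\frac{H_\tau-e_\tau}{\gamma\sigma}\Big)^{-1}.
\]

\begin{lem}\label{l:J}
As $\sigma\downarrow0$, we have $|J_\sigma|_L\to0$ and
\[
\|(1-S_\sigma)G^{1/4}\|+\|G^{1/4}(J_\tau-J_\sigma)G^{1/4}\|\le C\sigma^{1/4}.
\]
\end{lem}
\begin{proof}
Let $\tilde S=(H_{\tau,\sigma}-e_\sigma+1)^{-1}$ and $\tilde J=\tilde SP'(\phi_\sigma)\tilde S$. With $T=P'(\phi_\tau)S_\tau$ and $\tilde T=P'(\phi_\sigma)\tilde S$,
\[
J_\tau-\tilde J=T^*(S_\tau-\tilde S)+(T^*\tilde S-S_\tau\tilde T)+(S_\tau-\tilde S)\tilde T .
\]
So Lemma \ref{l:cmp} and \eqref{scal} give
\begin{equation}\label{SJ}
\|S_\tau-\tilde S\|+\|J_\tau-\tilde J\|\le C\sigma^{1/2}.
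\end{equation}

First take $\tau=0$. Since $E'(0)=0$, Lemma \ref{l:resp} applies with $g=1$, $h=\sigma^{1/4}$ and $\vartheta=o(h)$. Multiplying by $S_0$ on both sides, we get
\[
\pm J_0\le o(1)+C\sigma^{-1/4}(1-S_0).
\]
By \eqref{SJ}, the same inequality holds for $\tilde J$ and $\tilde S$. Restrict it to $\cH_\sigma\otimes\Omega$ and use $1-S_\sigma\le(\sigma L)^{1/2}$. The result is $\pm J_\sigma\le o(1)+C\sigma^{1/4}L^{1/2}$. Hence $|J_\sigma|_L\to0$.

Now let $\tau\in\{0,\gamma\sigma\}$. The spectral theorem gives $\|(1-S_\tau)G^{1/4}\|\le\sigma^{1/4}$. So $\|(1-\tilde S)G^{1/4}\|\le C\sigma^{1/4}$ by \eqref{SJ}. We have $\tilde J=ZJ_\sigma Z$ with $Z=1-\Hf^{[\tau,\sigma)}\tilde S$. The operators $1-Z$ and $1-S_\sigma$ commute with $\tilde S$ and lie between $0$ and $1-\tilde S$. Hence $(1-Z)G^{1/4}$ and $(1-S_\sigma)G^{1/4}$ are $O(\sigma^{1/4})$. Together with \eqref{SJ}, this proves the lemma.
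\end{proof}

The next lemma says that, at energies of order $\sigma$, the soft bosons couple linearly to the single operator $J_\sigma$.

\begin{lem}\label{l:lin}
There is $\kappa'>0$ such that $\|G-\cG(J_\sigma)\|\le C\sigma^{\kappa'}$ for small $\sigma$.
\end{lem}
\begin{proof}
By Lemma \ref{l:J}, $\cG(J_\sigma)$ exists for small $\sigma$. Let $u=Gf$ and $v=\cG(J_\sigma)g$, with unit vectors $f,g$. By Lemma \ref{l:step}, $\|(1+M)v\|\le1+\|J_\sigma\psi v\|\le C$. Hence \eqref{graph}, \eqref{xi} and \eqref{scal} give
\begin{equation}\label{uv}
\|\phi_\tau^{2p}u\|+\|\phi_\sigma^{2p}v\|\le C,\qquad\|\xi^ju\|\le C\sigma^{j/2},\qquad\|\xi^jv\|+\|\xi_0^jv\|\le C\sigma^j
\end{equation}
for $j=1,2$. By the resolvent identity,
\begin{equation}\label{res}
\gamma\sigma\big(f,(\cG(J_\sigma)-G)g\big)=(P(\phi_\tau)u,v)-(u,P(\phi_\sigma)v)-(u,J_\sigma\xi_0v)+O(\sigma^2).
\end{equation}

Taylor's formula and Young's inequality give
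\[
|P(s)-P(t)-(s-t)P'(t)|\le C\sigma^{1/p}(s-t)^2(\sigma^{-1}+s^{2p}+t^{2p}).
\]
We use this in a joint spectral representation of $\phi_\sigma$ and $\xi$. By \eqref{uv},
\begin{align*}
&|(P(\phi_\tau)u,v)-(u,P(\phi_\sigma)v)-(\xi u,P'(\phi_\sigma)v)|\\
&\qquad\le C\sigma^{1/p}\big(\sigma^{-1}\|\xi^2v\|+\|\phi_\tau^{2p}u\|\|\xi^2v\|+\|\xi^2u\|\|\phi_\sigma^{2p}v\|\big)\le C\sigma^{1+1/p}.
\end{align*}

It remains to estimate $(\xi u,P'(\phi_\sigma)v)-(u,J_\sigma\xi_0v)$. The bounded operator $B=P'(\phi_\sigma)S_\sigma$ commutes with $\xi_0$ and $F$, and $1-S_\sigma=\sigma S_\sigma L$ on $D(L)$. So this difference equals
\[
\sigma(\xi u,BLv)+((1-S_\sigma)u,B\xi_0v)+(u,(\xi-\xi_0)Bv).
\]
By \eqref{uv} and Lemma \ref{l:J}, the first two terms are $O(\sigma^{3/2})$ and $O(\sigma^{5/4})$.

For the third term let $w(x)=\min(1,\sigma^\kappa|x|)$ and $v'=S_\sigma(1+F)^{1/2}v$. By \eqref{scal},
\[
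\|\omega^{-1/2}(\rho_x-\rho_0)1_{\{\omega<\sigma\}}\|\le C\sigma^{1/2}w(x).
\]
Since $\|(1+\phi_\sigma^{2p})v'\|\le C$, Proposition \ref{a:field} and \eqref{hold} give
\[
\|(\xi-\xi_0)Bv\|\le C\sigma\|wP'(\phi_\sigma)v'\|\le C\sigma\|wv'\|^{\frac1{2p}}.
\]
Moreover, $\|(H_\sigma-e_\sigma)v'\|\le\|(\sigma L)^{1/2}(1+F)^{1/2}v\|\le C\sigma^{1/2}$. The inequality \eqref{loc} extends to $\cH_\sigma\otimes\cF_{[\tau,\sigma)}$. With $R=\sigma^{-\kappa}$ it gives $\|wv'\|\le C(\sigma^\kappa+\sigma^{1/2})$. Thus \eqref{res} is $O(\sigma^{1+\kappa'})$ with $\kappa'=\min(\kappa,1/2)/(2p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $E'(0)=0$. We first use Lemma \ref{l:lin} with $\tau=0$, where $\|G\|=1$. By Lemmas \ref{l:step} and \ref{l:J}, $\|\cG(0)\|\to1$. This means that $\inf\spec L\to0$ as $\sigma\downarrow0$. By Corollary \ref{c:hvz}, $1_{[0,1/2]}(L)$ therefore has finite nonzero rank for small $\sigma$.

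Now take $\sigma=\gamma^n$ and $\tau=\gamma^{n+1}$, and let $L_n,F_n,\psi_n,J_n$ be the corresponding operators $L,F,\psi,J_\sigma$. Then $F_n\ge1$ on $\Omega^\perp$ and $G=G_{n+1}$. We have just checked (A1), and Lemmas \ref{l:J} and \ref{l:lin} give (A2) and (A3).

By Theorem \ref{t:iter}, the projections $\hat\Pi_n=\Pi_n\otimes\Pi_\Omega$ on $\cH=\cH_{\gamma^n}\otimes\cF_{[0,\gamma^n)}$ converge in norm to a projection $\hat\Pi\ne0$. We have $\|(H_{0,\gamma^n}-E)\hat\Pi_n\|\le C\gamma^n$. By Lemma \ref{l:cmp}, $(H+i)^{-1}\hat\Pi=(E+i)^{-1}\hat\Pi$. So every nonzero vector in $\Ran\hat\Pi$ is a ground state of $H$.

The converse follows from Theorem \ref{t:abs}, since Hypothesis \ref{h:c} implies $\omega^{-1}\lambda_1\in\hh$.
\end{proof}

\begin{rem}\label{r:sb}
Let $A,B$ be Hermitian matrices, and let $f\in\hh$ satisfy $\|f1_{\{\omega<\sigma\}}\|\le C\sigma$. Let $E(h)$ now be the lowest energy of the spin-boson Hamiltonian $A+\Hf+B\otimes(\phi(f)+h)$. If $E'(0)=0$, then this operator has a ground state at $h=0$.

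Indeed, the cutoff Hamiltonian $H_\sigma$ is a compression of the full one, so $H_\sigma+hB\ge E(h)$. Take $e_\sigma=E(0)$ and $J_\sigma=B$. The choice $h=\pm\sigma^{1/2}$ gives $\pm B\le o(1)(1+L)$. Since $B$ is bounded, this implies $|B|_L\to0$. The identity $G=\cG(B)$ is exact. Corollary \ref{c:hvz} holds with the same proof, with $B$ in place of $P'(\phi)$ and with no localization in $x$. The proof of Theorem \ref{t:main} then applies unchanged. Thus, in the critical case, the second derivative bound of \cite{HHS} can be replaced by the vanishing of the spontaneous magnetization.
\end{rem}

\section{Appendix}
We list the known results used above.

\begin{prop}\label{a:field}
(See \cite[Section 2]{DM}.) For $j=1,2$ and $f\in D(\omega^{-1/2})$,
\[
\|\phi(f)^ju\|\le C\|(1+\omega^{-1/2})f\|^j\|(\Hf+1)^{j/2}u\|,
\]
with an absolute constant $C$. If $f$ is supported in $\{\tau\le\omega<\sigma\}$, then replacing $\omega$ by $\omega/\sigma$ gives
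\[
\|\phi(f)^ju\|\le C\|\omega^{-1/2}f\|^j\|(\Hf^{[\tau,\sigma)}+\sigma)^{j/2}u\| .
\]
\end{prop}

\begin{prop}\label{a:gauss}
\begin{enumerate}
\item \cite{Si} Fix a conjugation on $\hh$ commuting with $e^{-t\omega}$, and call its fixed vectors real. Then $\cF$ can be identified with $L^2$ of a probability space so that $\Omega=1$, $\phi(f)$ is a multiplication operator for real $f$, and $e^{-t\Hf}$ preserves positivity. For real $f_i$ and bounded Borel functions $u_i$,
\[
\big(\Omega,u_1(\phi(f_1))e^{-s\Hf}\cdots u_n(\phi(f_n))e^{-s\Hf}\Omega\big)=\mathbb E\Big[\prod_iu_i(Z_i)\Big],
\]
where $Z$ is centered Gaussian with covariance $\frac12(f_i,e^{-|i-j|s\omega}f_j)$.
\item \cite{An} If $Z$ is a centered Gaussian vector in $\R^n$ and $A=-A$ is closed and convex, then $\mathbb P(Z+z\in A)\le\mathbb P(Z\in A)$ for all $z\in\R^n$.
\end{enumerate}
\end{prop}

\begin{prop}\label{a:op}
\begin{enumerate}
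\item (Trotter--Kato formula \cite{Ka}.) Let $A,B$ be self-adjoint and bounded from below, with $\cQ(A)\cap\cQ(B)$ dense. Then $(e^{-tA/n}e^{-tB/n})^n$ converges strongly to the semigroup of their form sum.
\item (L\"owner--Heinz inequality.) If $0\le A\le B$ and $0<r\le1$, then $A^r\le B^r$. Consequently, $\|A^r-B^r\|\le\|A-B\|^r$ for all bounded $A,B\ge0$.
\end{enumerate}
\end{prop}

\end{document}
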